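# A short proof of the height bound for mutation-acyclic quivers, in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong-Williams, Hirst, Jackson and Lee proved that mutation-acyclicity of four-vertex quivers is decidable, by bounding the arrow multiplicities along some route to an acyclic quiver. Their proof is a long case analysis whose calculations are verified by computer. We replace it by a short descent argument with a single rule for choosing the next mutation. The argument works for any number of vertices and gives the best possible bound: the largest arrow multiplicity never has to increase. This proves their conjecture and shows that mutation-acyclicity is decidable in every rank.

## 1. Introduction

A *quiver* $Q$ on the vertices $1,\dots,n$ is given by a skew-symmetric integer matrix $(b_{ij})$. We write $i\to j$ when $b_{ij}>0$, and there are then $b_{ij}$ arrows from $i$ to $j$. The *mutation* $\mu_k$ replaces $b_{ij}=-b_{ji}$ by $b_{ij}+b_{ik}b_{kj}$ whenever $i\to k\to j$, and then reverses the arrows at $k$. A quiver is *mutation-acyclic* if some sequence of mutations takes it to a quiver without oriented cycles. Its *height* is
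$$\operatorname{ht}(Q)=\max_{i,j}|b_{ij}|.$$

### Previous results

For $n=3$, mutation-acyclicity is decided by a descent algorithm [ABBS] or by the Markov constant [BBH]. In any rank, a descent that increases no multiplicity is known for the mutation classes of acyclic quivers with at least two arrows between every pair of vertices [FT, Corollary 3.5 and Remark 3.6], [W]. The best general result I know of is the following.

**Theorem** (Armstrong-Williams, Hirst, Jackson, Lee [AHJL, Theorem 1.1]). *A mutation-acyclic quiver $Q$ on four vertices can be mutated to an acyclic quiver through quivers of height at most $\max\{\operatorname{ht}(Q),m(Q)\}$, where $m(Q)$ is the Fomin–Neville Markov invariant. Consequently, mutation-acyclicity of four-vertex quivers is decidable by searching $O(h^{24})$ quivers, for input height $h\ge1$.*

They conjecture that for four vertices the bound $\operatorname{ht}(Q)$ suffices [AHJL, Conjecture 5.5]. Their proof lowers the highest stretches of a minimal route case by case, and two of its three local lemmas fail for five vertices. I know of no other proof of the theorem, and of no decision procedure for $n\ge5$.

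### What is new

**Theorem 1.** *Let $Q$ be a mutation-acyclic quiver with any number of vertices. There are quivers $Q=Q_0,Q_1,\dots,Q_s$, each obtained from the previous one by one mutation, such that $Q_s$ is acyclic and*
$$\operatorname{ht}(Q_0)\ge \operatorname{ht}(Q_1)\ge\dots\ge \operatorname{ht}(Q_s).$$

**Corollary 2.** *Mutation-acyclicity is decidable. For an input with $n$ vertices and height $h$, it suffices to search $(2h+1)^{\binom n2}$ quivers.*

*Proof.* There are $(2h+1)^{\binom n2}$ quivers of height at most $h$. List those that can be reached from $Q$ by mutations without exceeding height $h$. By Theorem 1, $Q$ is mutation-acyclic if and only if the list contains an acyclic quiver. ∎

For $n=4$ these statements contain the theorem of [AHJL], because $\operatorname{ht}(Q)\le\max\{\operatorname{ht}(Q),m(Q)\}$. They also prove its conjectured sharpening and reduce the search to $O(h^6)$ quivers.

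### The method

Fix an acyclic quiver in the mutation class. The theory of $c$-vectors attaches to each vertex of $Q$ a colour, green or red, and a module. Every oriented cycle contains an arrow from a green vertex to a red vertex. Measuring vertices by the dimensions of their modules, our rule is:

> Among the green-to-red arrows, choose one whose smaller end is as large as possible, and mutate at that smaller end.

We show that this never increases the height and that it terminates.

The tools are the Happel–Ringel lemma, textbook facts about roots, and Speyer and Thomas's description of $c$-vectors [ST]. None of them concerns heights along mutation sequences. The proof in [AHJL] already depends on [ST], through the theorems of Neville [N] and Seven [S]. We do not need cyclic orderings, the Markov invariant, the rank-three classification, the theorem on full subquivers of mutation-acyclic quivers, or a computer. Induction on dimension with the Happel–Ringel lemma is a classical technique for exceptional sequences; see for example [CB]. The new point is a choice of mutation that also controls the height.

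Section 2 states the tools, and Sections 3 and 4 prove Theorem 1. Section 5 contains complements.

## 2. Standard tools

Fix an acyclic quiver $A$ on $1,\dots,n$. A *module* is a finite-dimensional complex representation of $A$. Write $\operatorname{Ext}$ for $\operatorname{Ext}^1$, and write $\hom$ and $\operatorname{ext}$ for the dimensions of $\operatorname{Hom}$ and $\operatorname{Ext}$. For the simple modules, $\operatorname{ext}(S_i,S_j)$ is the number of arrows from $i$ to $j$ in $A$. The Euler form on $\mathbb Z^n$ and its symmetrization are the bilinear forms given by
$$\langle \underline{\dim}\,M,\underline{\dim}\,N\rangle=\hom(M,N)-\operatorname{ext}(M,N),\qquad (x,y)=\langle x,y\rangle+\langle y,x\rangle .$$
Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$, and let $\sigma(x)$ be the sum of the coordinates of $x$.

### Modules

Write $M\hookrightarrow N$ if there is an injective map $M\to N$, and $M\twoheadrightarrow N$ if there is a surjective one. Since $\operatorname{Ext}^2$ vanishes, the long exact sequences give, for every module $Z$:

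**(E)** If $M\hookrightarrow N$, then $\operatorname{ext}(M,Z)\le\operatorname{ext}(N,Z)$. If $M\twoheadrightarrow N$, then $\operatorname{ext}(Z,N)\le\operatorname{ext}(Z,M)$.

The Happel–Ringel lemma [HR, Lemma 4.1] says:

**(HR)** If $M,N$ are indecomposable and $\operatorname{Ext}(N,M)=0$, then every nonzero map $M\to N$ is injective or surjective. In particular, $\hom(M,M)=1$ if $M$ is indecomposable and $\operatorname{Ext}(M,M)=0$.

### Roots

The matrix of $(\ ,\ )$ is a symmetric generalized Cartan matrix. It defines a root system in $\mathbb Z^n$ with simple roots $e_i$, and a Weyl group $W$ that preserves the form. Every root is positive or negative. A real root $\beta$ has $(\beta,\beta)=2$, and the reflection $s_\beta x=x-(x,\beta)\beta$ belongs to $W$. We use the following facts from [K, Propositions 5.1 and 5.2].

**(R1)** If $\alpha,\beta$ are real roots with $(\alpha,\beta)<0$ and $\alpha+\beta\ne0$, then $\alpha+\beta$ is a root.

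**(R2)** A root $\xi$ is imaginary if and only if $(\xi,\xi)\le0$. The set of positive imaginary roots is $W$-invariant.

### Seeds

A *seed* is a quiver $Q=(b_{ij})$ together with vectors $c_1,\dots,c_n\in\mathbb Z^n$, its *$c$-vectors*, obtained from $(A;e_1,\dots,e_n)$ by mutations. By the theorem below, each $c_i$ is a positive or a negative root. We put $\varepsilon_i=1$ and call $i$ *green* in the first case, and we put $\varepsilon_i=-1$ and call $i$ *red* in the second. Mutation at $k$ replaces $Q$ by $\mu_kQ$ and the $c$-vectors by
$$c_k'=-c_k,\qquad c_j'=c_j+[\varepsilon_kb_{kj}]_+\,c_k\quad(j\ne k),\tag{1}$$
where $[x]_+=\max(x,0)$.

**Theorem** (Speyer–Thomas [ST, Theorems 1.1 and 1.4]). *In every seed, $c_i=\varepsilon_i\beta_i$, where $\beta_i$ is a positive real root and is the dimension vector of an indecomposable module $M_i$ with $\operatorname{Ext}(M_i,M_i)=0$. These modules satisfy:*

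**(S1)** *If $i\ne j$ have the same colour, then $\operatorname{Hom}(M_i,M_j)=0$.*

**(S2)** *If $i$ is red and $j$ is green, then $\operatorname{Hom}(M_i,M_j)=\operatorname{Ext}(M_i,M_j)=0$.*

**(S3)** *There is a total order $\prec$ on the vertices such that $\operatorname{Ext}(M_i,M_j)\neq0$ implies $i\prec j$.*

In [ST] this is phrased in terms of the objects $V_i=M_i$ for green $i$ and $V_i=M_i[-1]$ for red $i$. They can be ordered into an exceptional sequence, which gives (S3). They satisfy $\operatorname{Hom}(V_i,V_j)=\operatorname{Ext}^{-1}(V_i,V_j)=0$ for $i\ne j$, which gives (S1) and (S2).

The quiver of a seed is recovered by the well-known formula
$$b_{ij}=\langle c_j,c_i\rangle-\langle c_i,c_j\rangle .\tag{2}$$
Indeed, (2) holds for the initial seed. Under (1), its right side changes sign if $k\in\{i,j\}$. Otherwise it becomes $b_{ij}+[\varepsilon_kb_{kj}]_+b_{ik}+[\varepsilon_kb_{ki}]_+b_{kj}$, which is the entry of $\mu_kQ$ for either value of $\varepsilon_k$.

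## 3. Two lemmas

Fix a seed and put $d_i=\dim M_i=|\sigma(c_i)|$. Call $i\to j$ a *Hom-arrow* if $i$ is green and $j$ is red. The first lemma unpacks (2). Its part (a) is Seven's sign rule [S, Theorem 1.3].

**Lemma 3.** *Let $i\ne j$.*

(a) *Suppose $b_{ij}\ge0$. Then $(\beta_i,\beta_j)=b_{ij}$ if $i$ is green and $j$ is red, and $(\beta_i,\beta_j)=-b_{ij}$ otherwise.*

(b) *Suppose $i\to j$. If $i,j$ have the same colour, then $\operatorname{Ext}(M_i,M_j)\ne0$. If $i$ is red and $j$ is green, then $\operatorname{Ext}(M_j,M_i)\ne0$.*

(c) *If $i\to j$ is a Hom-arrow, then $\hom(M_i,M_j)\ge b_{ij}$. Moreover, either $d_i<d_j$ and $M_i\hookrightarrow M_j$, or $d_i>d_j$ and $M_i\twoheadrightarrow M_j$.*

(d) *If $i\to j$ is a Hom-arrow, then no vertex $w$ has both $\operatorname{Ext}(M_i,M_w)\ne0$ and $\operatorname{Ext}(M_w,M_j)\ne0$.*

*Proof.* If $i,j$ have the same colour, then (2) and (S1) give
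$$b_{ij}=\operatorname{ext}(M_i,M_j)-\operatorname{ext}(M_j,M_i),\qquad (\beta_i,\beta_j)=-\operatorname{ext}(M_i,M_j)-\operatorname{ext}(M_j,M_i),$$
and one of the two Ext groups vanishes by (S3). If $i$ is green and $j$ is red, then (2) and (S2) give
$$b_{ij}=-b_{ji}=(\beta_i,\beta_j)=\hom(M_i,M_j)-\operatorname{ext}(M_i,M_j).$$
These formulas prove (a), (b) and the inequality in (c).

For a Hom-arrow $i\to j$ there is therefore a nonzero map $M_i\to M_j$. By (S2) and (HR) it is injective or surjective. It is not bijective, since $\operatorname{Hom}(M_j,M_i)=0$. This proves (c).

Suppose that a vertex $w$ as in (d) exists. If $M_i\hookrightarrow M_j$, then (E) gives $\operatorname{Ext}(M_j,M_w)\ne0$. If $M_i\twoheadrightarrow M_j$, then (E) gives $\operatorname{Ext}(M_w,M_i)\ne0$. In each case two of the modules have extensions in both directions, contrary to (S3). ∎

The second lemma is the only calculation in the proof. It plays the role of the separation of mirrors in [FT].

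**Lemma 4.** *Let $\alpha,\beta,\gamma$ be positive real roots with $\sigma(\beta)<\sigma(\gamma)$ and*
$$(\alpha,\beta)=-p,\qquad(\beta,\gamma)=q,\qquad(\alpha,\gamma)=-r,\qquad p,q\ge2.$$
*Then $pq\le 2r$. Also $(q-1)\sigma(\beta)<\sigma(\gamma)$, and this second conclusion needs only the hypotheses on $\beta$ and $\gamma$.*

*Proof.* We first recall the standard fact that $(\xi,\eta)\le0$ for positive imaginary roots $\xi,\eta$. By (R2), we may apply an element of $W$ to both and assume that $\sigma(\xi)$ is minimal in the orbit $W\xi$. Then $\sigma(s_{e_a}\xi)\ge\sigma(\xi)$, so $(\xi,e_a)\le0$ for every $a$. Since $\eta$ has nonnegative coordinates, $(\xi,\eta)\le0$.

By (R1), $\eta=\gamma-\beta$ is a root. It is positive because $\sigma(\eta)>0$, and imaginary because $(\eta,\eta)=4-2q\le0$. By (R2),
$$s_\beta\eta=\gamma-(q-1)\beta$$
is also a positive imaginary root. This gives the second conclusion.

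Likewise $\xi=\alpha+\beta$ is a positive root, and it is imaginary because $(\xi,\xi)=4-2p\le0$. Therefore
$$0\ \ge\ (\xi,\eta)+(\xi,s_\beta\eta)=(\alpha+\beta,\ 2\gamma-q\beta)=pq-2r.\qquad∎$$

## 4. The descent

Attach to each seed the positive integer
$$\Phi=n^{d_1}+\dots+n^{d_n}.$$

**Proposition 5.** *Suppose that a seed with quiver $Q$ has a Hom-arrow. Among its Hom-arrows $i\to j$, choose one that maximizes $\min(d_i,d_j)$. Name its ends $k$ and $l$ so that $d_k<d_l$. Then $\operatorname{ht}(\mu_kQ)\le\operatorname{ht}(Q)$, and mutation at $k$ strictly decreases $\Phi$.*

*Proof.* We use only (1), (2) and the stated properties of the $\beta_i$ and $M_i$. All of these are preserved if we simultaneously reverse $A$, $Q$ and $\prec$, replace each $M_i$ by its vector space dual, and replace each $c_i$ by $-c_i$. This operation exchanges the colours. It preserves heights, the numbers $d_i$, and the pairs of vertices joined by Hom-arrows. So we may assume that $k$ is green.

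Then $l$ is red, $k\to l$, and $M_k\hookrightarrow M_l$ by Lemma 3(c). By (E), for every module $Z$,
$$\operatorname{Ext}(M_l,Z)=0\quad\Longrightarrow\quad \operatorname{Ext}(M_k,Z)=0.\tag{3}$$

**Step 1. If $k\to j$, then $j$ is red.**

If $j$ were green, then (S2) and (3) would give $\operatorname{Ext}(M_k,M_j)=0$, contrary to Lemma 3(b).

**Step 2. Let $k\to j$. If $i\to j$ is a Hom-arrow with $d_i>d_j$, then $i=k$ and $b_{kj}=1$.**

The choice of $k$ gives $d_j\le d_k<d_l$, so $j\ne l$. By Lemma 3(c) there is an exact sequence $0\to Z\to M_i\to M_j\to0$. In the resulting exact sequence
$$\operatorname{Hom}(M_l,M_j)\longrightarrow\operatorname{Ext}(M_l,Z)\longrightarrow\operatorname{Ext}(M_l,M_i),$$
the first term vanishes by (S1) and the last by (S2). Thus $\operatorname{Ext}(M_l,Z)=0$, and (3) gives $\operatorname{Ext}(M_k,Z)=0$. Hence $\operatorname{Hom}(M_k,M_i)\to\operatorname{Hom}(M_k,M_j)$ is onto, and
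$$1\le b_{kj}\le\hom(M_k,M_j)\le\hom(M_k,M_i).$$
The last number is $0$ if $i\ne k$, by (S1), and it is $1$ if $i=k$, by (HR). This proves Step 2.

In particular, taking $i=k$ and using Lemma 3(c),
$$b_{kj}\ge2\quad\Longrightarrow\quad d_k<d_j.\tag{4}$$

**Step 3. If $i\to k\to j$, then $b_{ij}\le0$.**

Suppose that $i\to j$. If $i$ is red, then Lemma 3(b) gives $\operatorname{Ext}(M_k,M_i)\ne0$ and $\operatorname{Ext}(M_i,M_j)\ne0$. This contradicts Lemma 3(d) for the Hom-arrow $k\to j$.

If $i$ is green, then $i\to j$ is a Hom-arrow with $i\ne k$. By Step 2 and Lemma 3(c), $M_i\hookrightarrow M_j$. Since $\operatorname{Ext}(M_j,M_k)=0$ by (S2), property (E) gives $\operatorname{Ext}(M_i,M_k)=0$. This contradicts Lemma 3(b) for $i\to k$.

**Step 4. The height does not increase.**

Mutation at $k$ changes the number of arrows between two vertices only if they are the ends of a path $i\to k\to j$. For such a path put $p=b_{ik}$, $q=b_{kj}$ and $r=b_{ji}$. Then $r\ge0$ by Step 3, and the new multiplicity is $|pq-r|$.

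If $p=1$ or $q=1$, then $|pq-r|\le\max(pq,r)=\max(p,q,r)\le\operatorname{ht}(Q)$.

Now let $p,q\ge2$. Since $k$ is green and $j$ is red, Lemma 3(a) gives
$$(\beta_i,\beta_k)=-p,\qquad(\beta_k,\beta_j)=q,\qquad(\beta_i,\beta_j)=-r,$$
whatever the colour of $i$. Also $d_k<d_j$ by (4). So Lemma 4 gives $0<pq\le2r$, and $|pq-r|\le r\le\operatorname{ht}(Q)$.

**Step 5. $\Phi$ decreases.**

Let $J=\{j:k\to j\}$ and $D=\max_{j\in J}d_j$. Since $l\in J$, we have $D>d_k$. By (1) and Step 1, the mutation changes $d_j$ only for $j\in J$, and the new value is
$$d_j'=|d_j-b_{kj}d_k|.$$
We have $(b_{kj}-1)d_k<d_j$. This is trivial if $b_{kj}=1$, and otherwise it follows from (4), Lemma 3(a) and the second conclusion of Lemma 4. Hence
$$-d_k<d_j-b_{kj}d_k<d_j,$$
and so $d_j'\le D-1$ for every $j\in J$. As $|J|<n$,
$$\sum_{j\in J}n^{d_j'}<n^{D}\le\sum_{j\in J}n^{d_j}.\qquad∎$$

**Proof of Theorem 1.** Let $A$ be an acyclic quiver mutation-equivalent to $Q$, so that $Q$ is the quiver of a seed. By Lemma 3(b) and (S3), the vertices of an oriented cycle cannot all have the same colour. So a seed whose quiver is not acyclic has a Hom-arrow. As long as the quiver is not acyclic, mutate as in Proposition 5. The height never increases. The process stops, because the positive integer $\Phi$ decreases at each step. ∎

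## 5. Complements

### Sharpness

The bound $\operatorname{ht}(Q)$ cannot be lowered, since the route starts at $Q$. Nor can one require that no individual multiplicity increases. The oriented four-cycle with single arrows is mutation-acyclic, of type $D_4$, but each of its mutations joins two vertices that were not joined before.

The rule of Proposition 5 uses $c$-vectors, which are not known from $Q$ alone. It serves only to prove that a route exists. The algorithm of Corollary 2 uses nothing but the matrix of $Q$.

### Mutation equivalence

The deduction in [AHJL, Corollary 5.7] now works in every rank.

**Corollary 6.** *If $Q$ is mutation-acyclic and $Q'$ is mutation-equivalent to $Q$ up to relabelling, then $Q$ can be mutated to a relabelling of $Q'$ through quivers of height at most $\max\{\operatorname{ht}(Q),\operatorname{ht}(Q')\}$. Hence mutation equivalence up to relabelling is decidable for pairs of quivers of which at least one is mutation-acyclic.*

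*Proof.* Apply Theorem 1 to both quivers. By Caldero and Keller [CK, Corollary 4 and its proof], two mutation-equivalent acyclic quivers are related, up to relabelling, by mutations at sources and sinks. Such mutations preserve height. Concatenating the three routes gives the bound, and a finite search gives the decision procedure. ∎

### Polynomial criteria

The second theorem of [AHJL], their Theorem 1.2, says that for $n\ge4$ no finite Boolean combination of real polynomial sign conditions on the $b_{ij}$ decides mutation-acyclicity, even for connected quivers. For completeness we note that it also needs only the tools above. The family and the argument are theirs. We only replace their appeal to total properness and to the theorem on full subquivers by Lemma 3.

First, *in a mutation-acyclic quiver no vertex $s$ has arrows to all three vertices of an oriented triangle.* Indeed, the triangle has both colours, so it contains a green-to-red arrow $u\to v$ and a red-to-green arrow $v'\to u'$. If $s$ is red, Lemma 3(b) contradicts Lemma 3(d) for the Hom-arrow $u\to v$ and $w=s$. If $s$ is green, it contradicts Lemma 3(d) for the Hom-arrow $s\to v'$ and $w=u'$.

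For an integer $t\ge0$, let $Q(t)$ be the connected quiver with
$$(b_{12},b_{13},b_{14},b_{23},b_{24},b_{34})=(-2,\ t+2,\ t,\ -t,\ 2-t,\ 0)$$
and, if $n>4$, an attached path $n\to\dots\to5\to3$.

- For $t\ge2$, mutation at $2$ gives the entries $(2,2-t,4-t,t,t-2,0)$. This is $Q(t-2)$ with the labels $1,2$ exchanged.
- The quiver $Q(0)$ is acyclic.
- The quiver $\mu_2Q(1)$ has entries $(2,1,1,1,-1,1)$. Its vertex $1$ has arrows to all vertices of the triangle $2\to3\to4\to2$, so it is not mutation-acyclic.

Thus $Q(t)$ is mutation-acyclic exactly when $t$ is even. On this family each polynomial in the $b_{ij}$ is a polynomial in $t$, so its sign is constant for large $t$. Finitely many such signs therefore cannot decide mutation-acyclicity.
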